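\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hg}{\mathcal{H}_{g,1}}
\newcommand{\acy}{\mathrm{acy}}
\newcommand{\Acy}{F^{\mathrm{acy}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Image}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}\quad}

\title{Homology cylinders and the regluing of a handlebody}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sakasai's Dehn--Nielsen type theorem, by which
every automorphism of the acyclic closure of a free group fixing the
boundary word comes from a homology cylinder. The inductive surgery of
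the known proof is replaced by one operation: a handlebody is cut out
and glued back along a complementary Lagrangian. The same operation
yields the realization theorem for free nilpotent groups and the
surjectivity of Sakasai's invariant $\theta$.
\end{abstract}

\maketitle

\section{Introduction : a Dehn--Nielsen type theorem}

Fix $g\ge 0$, and denote by $\Sigma$ the result of deleting an open disk
from the closed oriented surface of genus $g$. Its fundamental group
$F$, based at a boundary point, is free of rank $2g$, and the boundary
curve defines an element $\zeta\in F$. Dehn and Nielsen identified the
mapping class group of $\Sigma$ with the stabilizer of $\zeta$ in
$\Aut F$.

The homology cobordism group $\Hg$ of homology cylinders
\cite{gl}, \cite{le3} contains the mapping class group. It acts on the
nilpotent quotients of $F$, and the image of that action was found by
Garoufalidis--Levine \cite{gl} and by Habegger \cite{habe}. Sakasai
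lifted these actions to an action $\sigma^{\acy}$ on Levine's acyclic
closure $\Acy$, and obtained the following result
(Theorem 6.1 in \cite{sa}).

\begin{mainthm}[Sakasai]
An automorphism $\varphi$ of $\Acy$ lies in the image of
$\sigma^{\acy}\colon\Hg\to\Aut\Acy$ if and only if
$\varphi(\zeta)=\zeta$.
\end{mainthm}

\noindent
The purpose of this paper is to simplify its proof. As in \cite{gl} and
\cite{sa}, we start from a $3$--manifold $M$ with the right boundary and
a homomorphism $\Phi\colon\pi_1M\to\Acy$, both supplied by the vanishing
of $H_2(\Acy)$. The difficulty is to remove the kernel of $\Phi$ on
$H_1(M)$. In \cite{sa} this is done one class at a time. Before each
surgery, a $4$--dimensional bordism is built from a system of equations,
and shown to preserve homology, so that the class can be represented by
a loop in $\Ker\Phi$. For the surgeries themselves the reader is sent to
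the proof of Theorem 3 in \cite{gl}, an induction in the manner of
Kervaire--Milnor \cite{km} in which torsion needs separate treatment.

Here we remove the whole kernel at once. We replace $\Acy$ by a finitely
generated subgroup, make $\Phi$ surjective onto it, and put the kernel
inside one handlebody $V$ on which $\Phi$ is trivial. The exterior of
$V$ has \emph{free} first homology, whatever torsion $M$ had. Moreover
$\Phi$ survives \emph{every} regluing of $V$. To find a regluing which
gives a homology cylinder, we only have to complete a basis of a
Lagrangian to a symplectic basis. The argument has no induction, no
distinction of cases and no $4$--manifold, and it quotes no theorem on
homology surgery. The properties of $\Acy$ that it needs are derived
from the universal property in Section \ref{sec:acy}.

Several of the ideas have precedents. Describing an odd-dimensional
surgery problem by two Lagrangians in the boundary of a handlebody is
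Wall's method (Chapter 6 in \cite{wa}), and Proposition \ref{reglue} is
an elementary $3$--dimensional version of it. The closest statement for
closed $3$--manifolds is Turaev's homology surgery lemma (Lemma 2.2 in
\cite{tu}). Cha and Orr \cite{co} apply that lemma over a finitely
presented approximation to a homology localization, much as we pass to
a finitely generated subgroup. The lemmas of Section \ref{sec:acy} are
essentially Levine's \cite{le1}, \cite{le2}. Our contribution is the
proof by a single regluing in Section \ref{sec:main}.
Section \ref{sec:appl}, which is not needed for Theorem \ref{main},
gives two further applications.

\section{Homology cylinders and marked $3$--manifolds}\label{sec:cyl}

Homology has integer coefficients unless stated otherwise, and a map and
the homomorphisms it induces share one symbol. Let
$D=\Sigma\cup_{\partial}(-\Sigma)$ be the double of $\Sigma$, a closed
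surface of genus $2g$.

By a \emph{marked $3$--manifold} we mean a compact connected oriented
$3$--manifold $M$ with an orientation-preserving identification of $D$
with $\partial M$. The two halves of $D$ give embeddings
$i_+,i_-\colon\Sigma\to M$, which agree on $\partial\Sigma$. We call $M$
a \emph{homology cylinder} when $i_+$ and $i_-$ are isomorphisms on
homology. It suffices to check this on $H_1$, because then
$H_1(M,\partial M)=0$ and so $H_2(M)\cong H^1(M,\partial M)=0$.
Homology cylinders are multiplied by stacking, and their classes up to
homology cobordism relative to the boundary form the group $\Hg$.

We use three textbook facts.
\begin{itemize}
\item[(T1)] For a CW--complex $B$ and $q\le 3$, the natural map from the
oriented bordism group $\Omega_q(B)$ to $H_q(B)$ is an isomorphism
\cite{cf}.
\item[(T2)] For a compact oriented $3$--manifold $X$ and a field
$\Bbbk$, the kernel of $H_1(\partial X;\Bbbk)\to H_1(X;\Bbbk)$ is
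isotropic for the intersection form and has half the dimension of
$H_1(\partial X;\Bbbk)$. This is a consequence of Poincar\'e--Lefschetz
duality.
\item[(T3)] For a closed connected oriented surface $S$, any two
symplectic bases of $H_1(S)$ are related by an orientation-preserving
diffeomorphism of $S$ (Theorem 6.4 in \cite{fm}).
\end{itemize}

Let $f_+,f_-\colon F\to G$ be homomorphisms with
$f_+(\zeta)=f_-(\zeta)$. By van Kampen's theorem they define a
homomorphism $\pi_1D\to G$, hence a based map $D\to K(G,1)$. We write
$[f_+,f_-]\in H_2(G)$ for the image of the fundamental class.

\begin{lem}\label{bound}
If $[f_+,f_-]=0$, then there are a marked $3$--manifold $M$ and a
homomorphism $\Phi\colon\pi_1M\to G$ with $\Phi\circ i_\pm=f_\pm$.
\end{lem}

\begin{proof}
By (T1), the map $D\to K(G,1)$ extends over a compact oriented
$3$--manifold bounded by $D$. Discard the closed components.
\end{proof}

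\section{The acyclic closure of a free group}\label{sec:acy}

We recall the setting of Theorem \ref{main} from \cite{le1}, \cite{le2}
and \cite{sa}. An \emph{acyclic system} over a group $G$ is a finite
system of equations
\[
x_r=w_r(x_1,\dots,x_n)\qquad(1\le r\le n),
\]
where $w_r\in G*\langle x_1,\dots,x_n\rangle$ has exponent sum zero in
each variable. The group $G$ is \emph{acyclically closed} (AC) if each
such system has exactly one solution in $G$. For instance, abelian
groups are AC, since over them every $w_r$ is a constant function.

The \emph{acyclic closure} $\iota_G\colon G\to G^{\acy}$ is the
universal homomorphism to an AC--group: every homomorphism from $G$ to
an AC--group factors uniquely through it. In particular, any
$f\colon G\to G'$ induces $f^{\acy}\colon G^{\acy}\to G'^{\,\acy}$. We
put $\iota:=\iota_F$, and write $\zeta$ also for $\iota(\zeta)$. Note
the following consequence of uniqueness.
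\begin{itemize}
\item[(U)] Two endomorphisms of $\Acy$ which agree on $\iota(F)$ are
equal.
\end{itemize}

Levine showed that $f^{\acy}$ is an isomorphism when $G$ and $G'$ are
finitely presented and $f$ is bijective on $H_1$ and surjective on
$H_2$. This applies to $i_\pm\colon F\to\pi_1M$ for a homology cylinder
$M$, and the homomorphism $\sigma^{\acy}\colon\Hg\to\Aut\Acy$ is defined
by
\[
\sigma^{\acy}(M):=(i_+^{\acy})^{-1}\circ i_-^{\acy}.
\]
For Theorem \ref{main}, this result of Levine serves only to make the
statement meaningful. The proof uses the next two lemmas.

\begin{lem}\label{htwo}
$H_2(\Acy)=0$.
\end{lem}

\begin{proof}
Let $p\colon E\to\Acy$ be a central extension, and consider an acyclic
system $x=w(x)$ over $E$. Its image under $p$ has a unique solution $u$.
Since the exponent sums vanish, $w(y)$ takes the same value $z$ for all
lifts $y\in E^n$ of $u$. This $z$ is itself a lift of $u$, so $z=w(z)$.
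Any solution $y$ is a lift of $u$, so $y=w(y)=z$. Thus $E$ is AC.

As $F$ is free, $\iota$ lifts to $E$. The lift factors through a
homomorphism $s\colon\Acy\to E$, and $p\circ s=\id$ by (U). So all
central extensions split, that is, $H^2(\Acy;A)=0$ for every abelian
group $A$. By the universal coefficient theorem
$\Hom(H_2(\Acy),A)=0$. Take $A=H_2(\Acy)$.
\end{proof}

\begin{lem}\label{finite}
The map $\iota$ is an isomorphism on $H_1$. Every finite subset of
$\Acy$ lies in a finitely generated subgroup $P$ whose inclusion into
$\Acy$ is an isomorphism on $H_1$.
\end{lem}

\begin{proof}
Call a subgroup $P\subset\Acy$ \emph{admissible} if it is finitely
generated and $P=\iota(F)\cdot[P,P]$. The subgroup $\iota(F)$ is
admissible, and two admissible subgroups generate an admissible one.
Hence their union $U$ is a subgroup, and each finite subset of $U$ lies
in an admissible subgroup.

An acyclic system over $U$ has its coefficients in some admissible $P$.
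Let $u_1,\dots,u_n\in\Acy$ be its solution, and put
$Q=\langle P,u_1,\dots,u_n\rangle$. Since the exponent sums vanish,
$u_r=w_r(u_1,\dots,u_n)\in P\cdot[Q,Q]$, so that $Q$ is admissible. Thus
$U$ is AC. Therefore $\iota\colon F\to U$ factors through a homomorphism
$\Acy\to U$, and (U) shows that $U=\Acy$.

For admissible $P$, consider $H_1(F)\to H_1(P)\to H_1(\Acy)$. The first
map is onto. The composite is onto because $U=\Acy$. It is injective
because the map from $F$ to the AC--group $H_1(F)$ factors through
$\iota$. Hence both maps and their composite are isomorphisms.
\end{proof}

\section{Main result}\label{sec:main}

The geometric content of the theorem is the following proposition, which
does not involve the acyclic closure.

\begin{prop}\label{reglue}
Let $M$ be a marked $3$--manifold, $P$ a finitely generated group, and
$\Phi\colon\pi_1M\to P$ a homomorphism such that $\Phi\circ i_+$ and
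$\Phi\circ i_-$ are isomorphisms on $H_1$. Then there are a homology
cylinder $(M',i'_+,i'_-)$ and a homomorphism $\Phi'\colon\pi_1M'\to P$
with $\Phi'\circ i'_\pm=\Phi\circ i_\pm$.
\end{prop}

\begin{proof}
We choose a handlebody, compute the homology of its exterior, and glue
it back.

\step{1}
For each member of a finite generating set of $P$, take a connected sum
of $M$ with $S^1\times S^2$ and send the new free generator of $\pi_1M$
to that member. So we may assume that $\Phi$ is onto. Then $\Phi$ maps
$[\pi_1M,\pi_1M]$ onto $[P,P]$. Hence every element of
\[
K:=\Ker\bigl(\Phi\colon H_1(M)\to H_1(P)\bigr)
\]
is represented by a loop in $\Ker\Phi$: take any representative, and
correct it by a product of commutators.

Choose $m\ge1$ such loops whose classes generate $K$. By general
position, we realize them as a bouquet of circles embedded in the
interior of $M$. A regular neighborhood $V$ of the bouquet is a
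handlebody of genus $m$. By construction, $\Phi$ is trivial on $\pi_1V$,
and the image of $H_1(V)$ in $H_1(M)$ is $K$. We put $S:=\partial V$ and
$X:=M\setminus\operatorname{Int}V$.

\step{2}
By the Mayer--Vietoris sequence, $H_1(M)$ is the cokernel of
$H_1(S)\to H_1(X)\oplus H_1(V)$. Dividing by the image $K$ of $H_1(V)$,
we obtain an exact sequence
\[
H_1(S)\xrightarrow{\ e\ }H_1(X)\xrightarrow{\ \Phi\ }H_1(P)
\longrightarrow 0,
\tag{$*$}
\]
where $e$ is induced by the inclusion. Since $H_1(\partial M)$ maps onto
$H_1(P)$, it follows that $H_1(\partial X)\to H_1(X)$ is onto. It
remains onto after tensoring with any field $\Bbbk$. The two components
of $\partial X$ have genera $2g$ and $m$, so (T2) gives
\[
\dim_{\Bbbk}\bigl(H_1(X)\otimes\Bbbk\bigr)=2g+m
\qquad\text{for every field }\Bbbk .
\]
Therefore $H_1(X)\cong\Z^{2g+m}$. As $H_1(P)\cong\Z^{2g}$, we see from
($*$) that $\Image e$ is free of rank $m$. So $L:=\Ker e$ is a direct
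summand of rank $m$ in $H_1(S)\cong\Z^{2m}$. It is isotropic, by (T2)
with $\Bbbk=\Q$.

\step{3}
Take a basis $a_1,\dots,a_m$ of $L$. Since $L$ is a summand and the
intersection form is unimodular, there are $b_1,\dots,b_m\in H_1(S)$
with $a_r\cdot b_s=\delta_{rs}$. After replacing each $b_s$ by
$b_s+\sum_{r<s}(b_r\cdot b_s)\,a_r$, the $a_r$ and $b_r$ form a
symplectic basis. The meridians of $V$ also form one half of a
symplectic basis. So (T3) provides an orientation-preserving
diffeomorphism $h\colon\partial V\to S$ which carries them to curves
representing $b_1,\dots,b_m$. We define
\[
M':=X\cup_hV,
\]
with the marking of $M$.

The group $\pi_1M'$ is obtained from $\pi_1X$ by killing these $m$
curves. They lie on $S$, where $\Phi$ is trivial. Hence $\Phi$ induces
$\Phi'\colon\pi_1M'\to P$, and $\Phi'\circ i'_\pm=\Phi\circ i_\pm$.
Because $e(a_r)=0$, the classes $e(b_r)$ generate $\Image e$. By ($*$),
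\[
\Phi'\colon H_1(M')=H_1(X)\big/\langle e(b_1),\dots,e(b_m)\rangle
\longrightarrow H_1(P)
\]
is an isomorphism. Then $i'_+$ and $i'_-$ are isomorphisms on $H_1$, and
$M'$ is a homology cylinder.
\end{proof}

\begin{thm}[Sakasai \cite{sa}]\label{main}
An automorphism $\varphi$ of $\Acy$ lies in the image of
$\sigma^{\acy}\colon\Hg\to\Aut\Acy$ if and only if
$\varphi(\zeta)=\zeta$.
\end{thm}

\begin{proof}
The condition is necessary, since $i_+$ and $i_-$ agree on
$\partial\Sigma$.

Suppose that $\varphi(\zeta)=\zeta$. Lemmas \ref{bound} and \ref{htwo}
give a marked $3$--manifold $M$ and $\Phi\colon\pi_1M\to\Acy$ with
$\Phi\circ i_+=\iota$ and $\Phi\circ i_-=\varphi\circ\iota$. The image of
$\Phi$ is finitely generated, so it lies in a subgroup $P$ as in
Lemma \ref{finite}. By that lemma,
$\iota,\ \varphi\circ\iota\colon F\to P$ are isomorphisms on $H_1$.
Proposition \ref{reglue} therefore allows us to assume that $M$ is a
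homology cylinder.

Now $\Phi$ factors through a homomorphism
$\Psi\colon(\pi_1M)^{\acy}\to\Acy$. By (U), we have
$\Psi\circ i_+^{\acy}=\id$ and $\Psi\circ i_-^{\acy}=\varphi$. Hence
$\sigma^{\acy}(M)=(i_+^{\acy})^{-1}\circ i_-^{\acy}=\varphi$.
\end{proof}

\section{Further applications of the regluing}\label{sec:appl}

We close with two other results which were first proved by longer
constructions.

\medskip\noindent
\textbf{Nilpotent quotients}\quad
For $k\ge2$, put $N_k:=F/\Gamma^kF$, where $\Gamma^1F=F$ and
$\Gamma^{k+1}F=[\Gamma^kF,F]$. For a homology cylinder $M$, the maps
$i_\pm\colon N_k\to\pi_1M/\Gamma^k\pi_1M$ are isomorphisms by Stallings'
theorem \cite{st}, and one sets
$\sigma_k(M):=i_+^{-1}\circ i_-\in\Aut N_k$.

\begin{thm}[Garoufalidis--Levine \cite{gl}, Habegger \cite{habe}]
Suppose that $\varphi\in\Aut N_k$ lifts to an endomorphism of $F$ which
fixes $\zeta$ modulo $\Gamma^{k+1}F$. Then $\varphi=\sigma_k(M)$ for
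some homology cylinder $M$.
\end{thm}

\begin{proof}
Let $q\colon F\to N_k$ be the projection. By assumption, $q$ and
$\varphi\circ q$ have lifts to $N_{k+1}$ which agree on $\zeta$. So
$[q,\varphi\circ q]$ is in the image of $H_2(N_{k+1})\to H_2(N_k)$. By
Hopf's formula, this is the natural map
$\Gamma^{k+1}F/\Gamma^{k+2}F\to\Gamma^kF/\Gamma^{k+1}F$, which is zero.
Lemma \ref{bound} and Proposition \ref{reglue} with $P=N_k$ now give a
homology cylinder $M$ and $\Phi\colon\pi_1M\to N_k$ with
$\Phi\circ i_+=q$ and $\Phi\circ i_-=\varphi\circ q$. As $\Phi$ factors
through $\pi_1M/\Gamma^k\pi_1M$, we get $\sigma_k(M)=\varphi$.
\end{proof}

\medskip\noindent
\textbf{The invariant $\theta$}\quad
Let $B$ be a $K(\Acy,1)$ which contains $\Sigma$ as a subcomplex, the
inclusion inducing $\iota$. Suppose that $M$ is a marked $3$--manifold
and that $\Phi\colon\pi_1M\to\Acy$ satisfies
$\Phi\circ i_+=\Phi\circ i_-=\iota$. Since $B$ is aspherical, $\Phi$ is
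induced by a map $f\colon M\to B$ for which both $f\circ i_\pm$ are the
inclusion of $\Sigma$, and $f$ is unique up to homotopy relative to
$\partial M$. We put
\[
[M,\Phi]:=f_*[M,\partial M]\in H_3(B,\Sigma)\cong H_3(\Acy).
\]
This is also the class of the closed manifold $M/(i_+(x)=i_-(x))$ over
$B$. A homology cylinder in $\Ker\sigma^{\acy}$ carries exactly one such
$\Phi$, namely $(i_+^{\acy})^{-1}\circ\iota_{\pi_1M}$, and the invariant
of \cite{sa} is $\theta(M):=[M,\Phi]$.

\begin{thm}[Theorem 6.2 in \cite{sa}]
The map $\theta\colon\Ker\sigma^{\acy}\to H_3(\Acy)$ is well defined,
additive and onto.
\end{thm}

\begin{proof}
Let $M$ and $N$ be homology cylinders in $\Ker\sigma^{\acy}$, with maps
$f_M$ and $f_N$ as above. These maps fit together on the product
$M\cdot N$, so $\theta(M\cdot N)=\theta(M)+\theta(N)$. If $W$ is a
homology cobordism between $M$ and $N$, then the homomorphism
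$(i_+^{\acy})^{-1}\circ\iota_{\pi_1W}$ restricts to those induced by
$f_M$ and $f_N$. Hence $f_M\cup f_N\colon\partial W\to B$ extends over
$W$, and $\theta(M)=\theta(N)$.

Given $\alpha\in H_3(\Acy)$, use (T1) to represent it by a closed
connected oriented $3$--manifold $Y$ and a homomorphism
$\psi\colon\pi_1Y\to\Acy$. For $M=(\Sigma\times I)\,\#\,Y$ and
$\Phi=\iota*\psi$, we have $[M,\Phi]=\alpha$. Choose $P\supset\Image\Phi$
by Lemma \ref{finite}, and carry out the construction of
Proposition \ref{reglue}. The summands $S^1\times S^2$ do not change the
class, because $H_3(\Z)=0$. Since $\Phi$ is trivial on $\pi_1V$, we may
take $f$ to send $V$ to a point of $\Sigma$, both before and after the
regluing. Then $[M,\Phi]=f_*[X,\partial X]=[M',\Phi']$. As in the proof
of Theorem \ref{main}, $\sigma^{\acy}(M')=\id$, and so
$\theta(M')=\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{co} J.\,C. Cha, K.\,E. Orr,
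\emph{Transfinite Milnor invariants for $3$--manifolds},
J. Eur. Math. Soc. 26 (2024) 2971--3046.

\bibitem{cf} P.\,E. Conner, E.\,E. Floyd,
\emph{Differentiable periodic maps}, Springer (1964).

\bibitem{fm} B. Farb, D. Margalit,
\emph{A primer on mapping class groups}, Princeton Univ. Press (2012).

\bibitem{gl} S. Garoufalidis, J. Levine,
\emph{Tree-level invariants of three-manifolds, Massey products and the
Johnson homomorphism}, in: Graphs and patterns in mathematics and
theoretical physics, Proc. Sympos. Pure Math. 73 (2005) 173--203.

\bibitem{habe} N. Habegger,
\emph{Milnor, Johnson, and tree level perturbative invariants},
preprint (2000).

\bibitem{km} M.\,A. Kervaire, J.\,W. Milnor,
\emph{Groups of homotopy spheres: I},
Ann. of Math. 77 (1963) 504--537.

\bibitem{le1} J. Levine,
\emph{Link concordance and algebraic closure, II},
Invent. Math. 96 (1989) 571--592.

\bibitem{le2} J. Levine,
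\emph{Algebraic closure of groups}, in: Combinatorial group theory,
Contemp. Math. 109 (1990) 99--105.

\bibitem{le3} J. Levine,
\emph{Homology cylinders: an enlargement of the mapping class group},
Algebr. Geom. Topol. 1 (2001) 243--270.

\bibitem{sa} T. Sakasai,
\emph{Homology cylinders and the acyclic closure of a free group},
Algebr. Geom. Topol. 6 (2006) 603--631.

\bibitem{st} J. Stallings,
\emph{Homology and central series of groups},
J. Algebra 2 (1965) 170--181.

\bibitem{tu} V.\,G. Turaev,
\emph{Nilpotent homotopy types of closed $3$--manifolds}, in: Topology
(Leningrad, 1982), Lecture Notes in Math. 1060, Springer (1984)
355--366.

\bibitem{wa} C.\,T.\,C. Wall,
\emph{Surgery on compact manifolds}, Academic Press (1970).

\end{thebibliography}

\end{document}
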